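\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inter}{int}

\title{Permutable sets need not be tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

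\begin{document}

\begin{abstract}
For every $n \geq 2$ we construct a closed discrete subset of $\CC^n$ all of whose permutations extend to holomorphic automorphisms, but which meets every Fatou--Bieberbach domain and hence is not tame. This answers a question raised by Rosay and Rudin in 1988 and again by Andrist and Ugolini. We also determine all implications between the four properties of being tame, avoidable, permutable, and the fixed point set of an automorphism.
\end{abstract}

\maketitle

\section{Introduction}

In their 1988 paper \cite{RR}, Rosay and Rudin studied how holomorphic automorphisms of $\CC^n$, $n \geq 2$, act on infinite closed discrete sets. They singled out the tame sets, on which automorphisms can be prescribed freely, and discovered that not every set is of this kind. Among their closing problems is the comparison of four properties of an infinite closed discrete set $E \subset \CC^n$.

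\begin{definition}
\label{def-four}
The set $E$ is called
\begin{enumerate}[(a)]
\item \emph{tame} if some automorphism of $\CC^n$ maps it onto $\NN \times \{0\}^{n-1}$;
\item \emph{avoidable} if there is an injective holomorphic map $\CC^n \to \CC^n \setminus E$;
\item \emph{permutable} if every bijection $E \to E$ extends to an automorphism of $\CC^n$;
\item a \emph{fixed point set} if it is the set of all fixed points of an automorphism of $\CC^n$.
\end{enumerate}
\end{definition}

Rosay and Rudin showed that (a) implies the other three properties, and asked which further implications hold.

The implication from (c) to (a) bears on what tameness should mean in other manifolds. Andrist and Ugolini \cite{AU1} call a set tame if all its \emph{injective} self-maps extend to automorphisms, and prove that in $\CC^n$ this is equivalent to (a). They ask whether bijections suffice in a Stein manifold with the density property \cite[Question~7.2]{AU1}. A weaker notion is due to Winkelmann \cite{Win19}. Both notions have since been studied on homogeneous spaces \cite{AU2}, most recently by Dvorsky \cite{Dvo}. To our knowledge the question on permutable sets has remained open, even in $\CC^2$.

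The known way of producing non-tame sets \cite{RR, Win01} is to distribute points so densely that the maps avoiding them satisfy growth estimates. Such estimates work against the existence of automorphisms preserving the set, and they are in fact used to build sets preserved by the identity only. We show that an obstruction to tameness can coexist with the largest possible symmetry.

\begin{theorem}
\label{thm-main}
Let $n \geq 2$. For every integer $m \geq 0$ there is an infinite closed discrete set $Z_m \subset \CC^n$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Every permutation of $Z_m$ extends to an automorphism of $\CC^n$ with Jacobian $1$.
\item For an integer $k \geq 0$, there is an injective holomorphic map $\CC^n \to \CC^n$ whose image contains exactly $k$ points of $Z_m$ if and only if $k < m$.
\item $Z_m$ is not tame.
\end{enumerate}
Moreover, every injective holomorphic map $\Phi$ from the unit ball to $\CC^n \setminus Z_0$ satisfies $|\det \Phi'(0)| \leq 1$.
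\end{theorem}

Thus the question of Andrist and Ugolini has a negative answer already in $\CC^n$. By (ii), the sets $Z_m$ are pairwise inequivalent under automorphisms, and every Fatou--Bieberbach domain contains infinitely many points of $Z_0$. The sets $Z_0$ and $Z_1$ also decide all the remaining implications.

\begin{theorem}
\label{thm-implications}
Let $n \geq 2$. Property {\rm (a)} implies {\rm (b)}, {\rm (c)} and {\rm (d)}, but none of the four properties implies any other one apart from this.
\end{theorem}

The construction follows the pattern of Fra\"{\i}ss\'e's homogeneous structures \cite{Fra}. We forbid large embedded balls that contain exactly $m$ marked points, and build a set that realizes every finite configuration not excluded by this rule. The difficulty is to glue two configurations along a common part without creating a forbidden ball that runs through both. We do so with a shear which separates the marked points of the two pieces, but makes the pieces themselves cross each other very often. A ball that uses marked positions from both pieces is then no longer embedded.

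In Section \ref{sec-basic} we introduce admissible configurations. The gluing is carried out in Section \ref{sec-amalgam}, which contains the main new idea. In Section \ref{sec-existence} we construct the sets $Z_m$ and their automorphisms.

In Section \ref{sec-unavoidable} we finish the proof of Theorem \ref{thm-main}. We also deduce from a recent criterion \cite{ADGWX} that $\CC^n \setminus Z_m$ is an Oka manifold; nothing else depends on this. Theorem \ref{thm-implications} is proved in Section \ref{sec-fixed}, and Section \ref{sec-questions} lists some problems that remain.

\section{Basic properties}
\label{sec-basic}

Throughout, $n \geq 2$ and $m \geq 0$ are fixed, $\NN = \{1,2,\dots\}$, and discrete sets are closed. We write $B_r$ for the open ball of radius $r$ about $0 \in \CC^n$, and $\BB = B_1$. The complex Jacobian determinant of $\Phi$ is $J\Phi$, and $\aut_1(\CC^n)$ is the group of automorphisms with Jacobian $1$. Polynomial convexity of a compact set is preserved by automorphisms and by adding finitely many points. The empty set counts as polynomially convex.

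We use three standard consequences of the theorems of Hurwitz and Rouch\'e. In the first two, $\Phi_j \to \Phi$ is a locally uniformly convergent sequence of holomorphic maps from a domain in $\CC^n$ to $\CC^n$.
\begin{enumerate}
\item[(H1)] If the $\Phi_j$ are injective and $J\Phi \not\equiv 0$, then $\Phi$ is injective.
\item[(H2)] If $J\Phi(\zeta) \neq 0$ and $y_j \to \Phi(\zeta)$, then for large $j$ there are points $\zeta_j \to \zeta$ with $\Phi_j(\zeta_j) = y_j$.
\item[(H3)] Let automorphisms $g_j$ converge to an automorphism $g$ uniformly on a compact set $V$, and let $K \subset \inter g(V)$ be compact. Then $K \subset \inter g_j(V)$ for large $j$, and $g_j^{-1} \to g^{-1}$ uniformly on $K$.
\end{enumerate}
If $\Phi \colon B_r \to \CC^n$ is holomorphic and injective, the mean value inequality gives
\begin{equation}
\label{eq-volume}
|J\Phi(0)|^2 \vol B_r \leq \int_{B_r} |J\Phi|^2 = \vol \Phi(B_r).
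\end{equation}

The next two lemmas are well known.

\begin{lemma}
\label{lem-move}
Let $V \subset \CC^n$ be compact and polynomially convex, $F \subset V$ finite and $\eps > 0$. Let $(a_1, \dots, a_k)$ and $(b_1, \dots, b_k)$ be two tuples, each consisting of distinct points of $\CC^n \setminus V$. Then there is $\alpha \in \aut_1(\CC^n)$ with $|\alpha - \id| < \eps$ on $V$, $\alpha = \id$ on $F$, and $\alpha(a_i) = b_i$ for all $i$.
\end{lemma}

\begin{proof}
The case $k = 1$ is due to Forstneri\v{c} \cite{For99}; see \cite[Proposition~1.1]{BF}. In general, replace $V$ by a polynomially convex neighborhood that misses the given points. Move the points one at a time, first to $k$ auxiliary positions and then to their targets. At each step add the other $k-1$ points to $V$ and to $F$.
\end{proof}

\begin{lemma}
\label{lem-perturb}
Let $F \subset \CC^n$ be finite and let $K$ be a compact set disjoint from $F$. There is a holomorphic family $\beta_t \in \aut_1(\CC^n)$, $t \in \CC^N$, fixing $F$ pointwise, such that $\beta_0 = \id$ and $t \mapsto \beta_t(x)$ has rank $n$ at $t = 0$ for every $x \in K$.
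\end{lemma}

\begin{proof}
For $x \notin F$, the linear forms $\ell$ with $\ell(x) \notin \ell(F)$ are dense, so their kernels span $\CC^n$. Take such a form $\ell$, a vector $v \in \ker \ell$ and a polynomial $p$ with zero set $\ell(F)$. The shears $y \mapsto y + t\,p(\ell(y))v$ fix $F$, and their velocity at $x$ is a non-zero multiple of $v$. By compactness, finitely many such families have spanning velocities at every point of $K$. Let $\beta_t$ be their composition, with independent parameters.
\end{proof}

We now describe the configurations from which $Z_m$ will be assembled.

\begin{definition}
\label{def-admissible}
A \emph{pair} $(L,P)$ consists of a compact set $L \subset \CC^n$ and a finite set $P \subset L$. An injective holomorphic map $\Phi \colon \BB \to L$ is \emph{forbidden} for $(L,P)$ if $|J\Phi(0)| \geq 1$ and $\Phi^{-1}(P)$ consists of exactly $m$ points, all lying in $\overline{B}_{1/2}$. The pair is \emph{admissible} if it has no forbidden map. A discrete set $Z$ is \emph{admissible} if $(L, Z \cap L)$ is admissible for every compact set $L$.
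\end{definition}

If $(L,P)$ is admissible, then so are $(g(L), g(P))$ for $g \in \aut_1(\CC^n)$ and $(K, P \cap K)$ for compact $K \subset L$. A pair is admissible whenever $P$ has fewer than $m$ points. By \eqref{eq-volume} it is also admissible whenever $\vol L < \vol \BB$.

The following lemma uses dense finite sets in the same way as \cite[Lemma~4.3]{RR}.

\begin{lemma}
\label{lem-enlarge}
Let $(L,P)$ be admissible and let $L' \supset L$ be compact. There is an admissible pair $(L',P')$ with $P' \cap L = P$. The points of $P' \setminus P$ can be chosen in any given countable dense subset of $\CC^n$.
\end{lemma}

\begin{proof}
Enumerate the dense set as $d_1, d_2, \dots$ and put
\[
P_j = P \cup \big( \{d_1, \dots, d_j\} \cap (L' \setminus L) \big).
\]
Suppose that each $(L',P_j)$ has a forbidden map $\Phi_j$. A subsequence converges to a map $\Phi \colon \BB \to L'$ with $|J\Phi(0)| \geq 1$, which is injective by (H1). If the open set $\Phi(\BB) \setminus L$ were non-empty, it would contain $m+1$ of the points $d_i$. By (H2) these would lie in $P_j \cap \Phi_j(\BB)$ for large $j$, which is impossible. So $\Phi(\BB) \subset \inter L$.

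We may assume that the $m$ points $\zeta_{j,i}$ of $\Phi_j^{-1}(P_j)$ converge to points $\zeta_i \in \overline{B}_{1/2}$. Since $\Phi_j(\zeta_{j,i}) \to \Phi(\zeta_i) \in \inter L$, the point $\Phi_j(\zeta_{j,i})$ eventually lies in $P$ and equals $\Phi(\zeta_i)$. Hence the $\Phi(\zeta_i)$ are $m$ distinct points of $P$. By (H2), any point of $P \cap \Phi(\BB)$ lies in $\Phi_j(\BB)$ for large $j$, so it is one of these. Thus $\Phi$ is forbidden for $(L,P)$, a contradiction.
\end{proof}

\section{Amalgamation}
\label{sec-amalgam}

\begin{proposition}
\label{prop-amalgam}
Let $(L_0,P_0)$ and $(L_1,P_1)$ be admissible pairs. Let $V \subset L_0 \cap L_1$ be a compact polynomially convex set with $P_0 \cap V = P_1 \cap V$, and let $\eps > 0$. Then there is $h \in \aut_1(\CC^n)$, with $|h - \id| < \eps$ on $V$ and $h = \id$ on $P_1 \cap V$, such that
\[
(L,P) = \big( L_0 \cup h(L_1),\; P_0 \cup h(P_1) \big)
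\]
is admissible, $P \cap L_0 = P_0$, and $P \cap h(L_1) = h(P_1)$.
\end{proposition}

In suitable coordinates $h$ will be a shear. Its defining function is small in the left half-plane. In the right half-plane it is large outside a family of tiny discs, and in each of these discs it takes all values of moderate size.

\begin{lemma}
\label{lem-functions}
Let $R \geq 1$, let $\Delta = \{ z \in \CC : |z| \leq R+1 \}$, and let $T \subset \{\re z < 0\}$ be finite. There are a constant $C$, entire functions $f_j$, numbers $\delta_j > 0$, and finite families $\mathcal{D}_j$ of pairwise disjoint closed discs in $\{\re z > \delta_j\}$ of radius at most $1/j$, such that the following hold.
\begin{enumerate}[\rm (i)]
\item $f_j = 0$ on $T$, $f_j(1) \to \infty$, and $f_j \to 0$ uniformly on compact subsets of $\Delta \cap \{\re z < 0\}$.
\item $|f_j| \leq C$ on $\Delta \cap \{\re z \leq \delta_j\}$, and $|f_j| > 2R$ on the part of $\Delta \cap \{\re z > \delta_j\}$ outside the discs of $\mathcal{D}_j$.
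\item For $s \in \Delta$ with $\re s > 0$ and $v \in \CC$, there are sequences $s_j \to s$ and $s_j' \to s$ such that $f_j(s_j) = v$ for large $j$ and $f_j(s_j') \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a polynomial with zero set $T$. Choose $c > 0$ with $e^c |p| > 4R$ on $\Delta \cap \{\re z \geq 0\}$. Let $A_j$ be a finite $1/j$-dense subset of $\Delta \cap \{\re z > 0\}$ having no point with real part $1$, and put
\[
q_j(z) = \prod_{a \in A_j} \big( 1 - e^{\tau_j (z-a)} \big).
\]
For $\tau_j > 0$ large and $\eta_j \in (0,1)$ small we have $|q_j - 1| < 1/2$ on $\{\re z \leq \eta_j\}$. Also $q_j(1) \neq 0$. Let $\mathcal{D}_j$ consist of disjoint closed discs in $\{\re z > \eta_j\} \setminus \{1\}$ of radius at most $1/j$, one centered at each zero of $q_j$ in $\Delta$, with no zeros of $q_j$ on their boundaries. Define
\[
f_j(z) = p(z)\, q_j(z)\, e^{N_j z}, \qquad \delta_j = c / N_j.
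\]
Here $N_j \geq j$ is so large that $\delta_j < \eta_j$, and that $|f_j| > 2R + j$ both on the boundaries of the discs and on the part of $\Delta \cap \{\re z \geq \eta_j\}$ outside the discs.

On $\Delta \cap \{\re z \leq \eta_j\}$ we have
\[
\tfrac12 |p(z)|\, e^{N_j \re z} \leq |f_j(z)| \leq \tfrac32 |p(z)|\, e^{N_j \re z}.
\]
This gives (i) and (ii), with $C = \frac32 e^c \max_\Delta |p|$. For (iii), take a disc of $\mathcal{D}_j$ whose center is within $1/j$ of $s$, and let $s_j'$ be a point on its boundary. If $j > |v|$, then $f_j$ takes the value $v$ in this disc by Rouch\'e's theorem.
\end{proof}

The next lemma says that an embedded ball in the union of two sheared copies of a set can be folded back into one copy.

\begin{lemma}
\label{lem-fold}
Let $M \subset \CC^n$ be compact, $V \subset M$ compact and polynomially convex, and $Q \subset M$ finite. There is a sequence $h_j \in \aut_1(\CC^n)$ with the following properties.
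\begin{enumerate}[\rm (i)]
\item $h_j \to \id$ uniformly on $V$, and $h_j = \id$ on $Q \cap V$.
\item $h_j(q) \to \infty$ and $h_j^{-1}(q) \to \infty$ for every $q \in Q \setminus V$.
\item Suppose that injective holomorphic maps $\Phi_j \colon \BB \to M \cup h_j(M)$ with $|J\Phi_j(0)| \geq 1$ are given for infinitely many $j$. Put
\[
\Phi_j^0 = \Phi_j, \qquad \Phi_j^1 = h_j^{-1} \circ \Phi_j.
\]
Then there are an injective holomorphic map $\Psi \colon \BB \to M$ with $|J\Psi(0)| \geq 1$ and open sets $\Omega_0, \Omega_1$ with union $\BB$ such that, along a subsequence, $\Phi_j^\nu \to \Psi$ locally uniformly on $\Omega_\nu$ for $\nu = 0,1$. Moreover, $\Psi^{-1}(Q)$ is contained in one of the sets $\Omega_0, \Omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The shears.}
Write points of $\CC^n$ as $(z,w) \in \CC \times \CC^{n-1}$ and fix a unit vector $\ee \in \CC^{n-1}$. The statement is invariant under conjugation by $\aut_1(\CC^n)$. After a translation and an application of Lemma \ref{lem-move} we may therefore assume that
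\[
V \subset \{\re z < 0\}, \qquad Q \setminus V \subset \{1\} \times \CC\ee .
\]
Choose $R \geq 1$ with $M \subset \overline{B}_R$, and let $T$ be the set of $z$-coordinates of $Q \cap V$. With $f_j$ from Lemma \ref{lem-functions}, put
\[
h_j(z,w) = (z, w + f_j(z)\ee).
\]
Then (i) and (ii) hold.

Now let $\Phi_j = (z_j, w_j)$ be as in (iii). At each point of $\BB$ at least one of the maps $\Phi_j^0, \Phi_j^1$ takes its value in $M$, and
\begin{equation}
\label{eq-difference}
\Phi_j^0 - \Phi_j^1 = \big( 0, (f_j \circ z_j)\, \ee \big).
\end{equation}
We pass to subsequences without changing notation.

\smallskip
\emph{Step 2: The first component and the Jacobian.}
As $|z_j| \leq R$, we may assume that $z_j \to u$ locally uniformly. The slices of $M \cup h_j(M)$ by the hyperplanes $z = \mathrm{const}$ have volume at most a constant $\kappa$ independent of $j$. Since $\Phi_j$ is injective, Fubini's theorem gives
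\[
\int_{B_r} |J\Phi_j|^2 = \vol \Phi_j(B_r) \leq \kappa \area z_j(B_r), \qquad 0 < r \leq 1.
\]
Taking $r = 1$, we see that the functions $J\Phi_j$ are bounded in $L^2(\BB)$. So we may assume that they converge locally uniformly to a function $\gamma$. We have $|\gamma(0)| \geq 1$, and $\gamma$ has no zeros by Hurwitz's theorem. Taking $r = 1/2$ and using \eqref{eq-volume}, we see that $\area z_j(B_{1/2})$ is bounded away from zero. Hence $u$ is not constant, and $\Sigma = \{du = 0\}$ is a proper analytic subset of $\BB$.

\smallskip
\emph{Step 3: Local bounds.}
We claim that every $\zeta \in \BB \setminus \Sigma$ has a neighborhood $U$ such that, for each large $j$, one of the maps $\Phi_j^0, \Phi_j^1$ is bounded by $R + C$ on $U$.

Choose a linear map $\lambda \colon \CC^n \to \CC^{n-1}$ such that $(u,\lambda)$ is a chart at $\zeta$. There are an open disc $D \subset \Delta$ centered at $u(\zeta)$ and an open ball $D'$ centered at $\lambda(\zeta)$ with the following property. For large $j$ the map $(z_j,\lambda)$ has a holomorphic inverse branch $\psi_j \colon D \times D' \to \BB$, and the $\psi_j$ converge to the inverse of the chart. Let $D_0$ be the disc concentric with $D$ of half the radius. The sets $\psi_j(D_0 \times D')$ contain a fixed neighborhood $U$ of $\zeta$ for large $j$.

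Let $\Gamma_j$ be the part of $D \cap \{\re z > \delta_j\}$ outside the discs of $\mathcal{D}_j$. This set is connected, possibly empty. Indeed, join two of its points by a segment. Wherever the segment meets a disc of $\mathcal{D}_j$, make a detour along a slightly larger concentric circle. The detour can be made inside $D$, because a circle meets $D$ in a connected set.

On $\Gamma_j$ we have $|f_j| > 2R$. By \eqref{eq-difference}, the two relatively closed sets
\[
\{ y \in \Gamma_j \times D' : \Phi_j^\nu(\psi_j(y)) \in M \}, \qquad \nu = 0,1,
\]
are disjoint. They cover the connected set $\Gamma_j \times D'$, so one of them is all of it. For this $\nu$, the map $\Phi_j^\nu \circ \psi_j$ is bounded by $R$ on $\Gamma_j \times D'$. Where $\re z \leq \delta_j$, it is bounded by $R + C$, again by \eqref{eq-difference}. Finally, for large $j$ every disc of $\mathcal{D}_j$ that meets $D_0$ is surrounded by a circle in $\Gamma_j$. By the maximum principle in the variable $z$, the bound $R$ also holds over these discs. This proves the claim.

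\smallskip
\emph{Step 4: The map $\Psi$.}
Cover $\BB \setminus \Sigma$ by countably many sets $U$ as in Step 3. By Montel's theorem and a diagonal argument, we may assume that on each of them one of the two sequences $(\Phi_j^0)$, $(\Phi_j^1)$ converges locally uniformly. Let $\Omega_\nu$ be the set of points of $\BB \setminus \Sigma$ near which $(\Phi_j^\nu)$ converges uniformly, and let $\Psi_\nu$ be the limit on $\Omega_\nu$. Then $\Omega_0 \cup \Omega_1 = \BB \setminus \Sigma$.

Let $\zeta \in \BB \setminus \Sigma$. If $\re u(\zeta) < 0$, then \eqref{eq-difference} tends to zero uniformly near $\zeta$. Hence $\zeta \in \Omega_0 \cap \Omega_1$ and $\Psi_0(\zeta) = \Psi_1(\zeta) \in M$.

If $\re u(\zeta) > 0$ and $\zeta \in \Omega_\nu$, take $s_j' \to u(\zeta)$ as in Lemma \ref{lem-functions}(iii), and put $\zeta_j = \psi_j(s_j', \lambda(\zeta))$. Then $\zeta_j \to \zeta$, and \eqref{eq-difference} shows that $\Phi_j^{1-\nu}(\zeta_j) \to \infty$. Hence $\zeta \notin \Omega_{1-\nu}$. Also $\Phi_j^\nu(\zeta_j) \in M$ for large $j$, so $\Psi_\nu(\zeta) \in M$.

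Since $u$ is an open map, the set $\{\re u = 0\}$ has no interior. It follows that
\begin{equation}
\label{eq-overlap}
\Omega_0 \cap \Omega_1 = \{\re u < 0\} \setminus \Sigma,
\end{equation}
and that $\Psi_0$ and $\Psi_1$ together define a holomorphic map $\BB \setminus \Sigma \to M$. By Riemann's theorem it extends to a holomorphic map $\Psi \colon \BB \to M$. Its first component is $u$, and $J\Psi = \gamma$ because $J\Phi_j^1 = J\Phi_j^0$. As $\gamma$ has no zeros, $\Psi$ is locally biholomorphic and $\Sigma$ is in fact empty.

\smallskip
\emph{Step 5: The two copies cross.}
We show that there are no points $\zeta_0 \in \Omega_0$ and $\zeta_1 \in \Omega_1$ with
\begin{equation}
\label{eq-cross}
\Psi(\zeta_0) = (s, w + v\ee), \qquad \Psi(\zeta_1) = (s,w), \qquad \re s > 0, \quad v \in \CC.
\end{equation}
Such points would be distinct by \eqref{eq-overlap}. Choose $s_j \to s$ with $f_j(s_j) = v$. By (H2) there are points $\zeta_{j,0} \to \zeta_0$ and $\zeta_{j,1} \to \zeta_1$ with $\Phi_j^0(\zeta_{j,0}) = (s_j, w + v\ee)$ and $\Phi_j^1(\zeta_{j,1}) = (s_j, w)$. Then
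\[
\Phi_j(\zeta_{j,1}) = h_j(s_j, w) = (s_j, w + v\ee) = \Phi_j(\zeta_{j,0}),
\]
which contradicts the injectivity of $\Phi_j$.

Since $Q \setminus V \subset \{1\} \times \CC\ee$, the set $\Psi^{-1}(Q \setminus V)$ cannot meet both $\Omega_0$ and $\Omega_1$. The set $\Psi^{-1}(Q \cap V)$ lies in both of them by \eqref{eq-overlap}. So $\Psi^{-1}(Q)$ is contained in one of them.

Finally, suppose that $\Psi(\zeta) = \Psi(\zeta')$ with $\zeta \neq \zeta'$. As $\Psi$ is locally biholomorphic, we can move both points slightly and assume that $\re u(\zeta) \neq 0$. Then $\zeta$ and $\zeta'$ lie in the same set $\Omega_\nu$. This follows from \eqref{eq-overlap} if $\re u(\zeta) < 0$, and from the impossibility of \eqref{eq-cross} with $v = 0$ otherwise. By (H2), $\Phi_j^\nu$ is not injective for large $j$, a contradiction. Hence $\Psi$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-amalgam}]
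Put $M = L_0 \cup L_1$. By Lemma \ref{lem-enlarge} there are admissible pairs $(M, Q_\nu)$ with $Q_\nu \cap L_\nu = P_\nu$ for $\nu = 0,1$. In particular $Q_0 \cap V = Q_1 \cap V$. Apply Lemma \ref{lem-fold} with $Q = Q_0 \cup Q_1$, and put
\[
M_j = M \cup h_j(M), \qquad S_j = Q_0 \cup h_j(Q_1).
\]
By (i) and (ii) of that lemma, $S_j \cap M = Q_0$ and $S_j \cap h_j(M) = h_j(Q_1)$ for large $j$. It suffices to show that $(M_j, S_j)$ is admissible for large $j$. Indeed, we then take $h = h_j$ and restrict this pair to $L_0 \cup h(L_1)$.

Suppose instead that $(M_j,S_j)$ has a forbidden map $\Phi_j$ for infinitely many $j$. Let $\Psi, \Omega_0, \Omega_1$ be given by Lemma \ref{lem-fold}(iii), and fix $\nu$ with $\Psi^{-1}(Q) \subset \Omega_\nu$. We show that $\Psi$ is forbidden for $(M,Q_\nu)$.

Let $\zeta_{j,1}, \dots, \zeta_{j,m}$ be the points of $\Phi_j^{-1}(S_j)$. Along a subsequence, $\zeta_{j,i} \to \zeta_i \in \overline{B}_{1/2}$, and there are $\mu_i \in \{0,1\}$ and $q_i \in Q_{\mu_i}$, independent of $j$, with $\Phi_j^{\mu_i}(\zeta_{j,i}) = q_i$. There are two cases.
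\begin{itemize}
\item If $q_i \in V$, then $q_i \in Q_0 \cap Q_1$ is fixed by $h_j$. So both $\Phi_j^0$ and $\Phi_j^1$ send $\zeta_{j,i}$ to $q_i$. Hence $\Psi(\zeta_i) = q_i$, and we may take $\mu_i = \nu$.
\item If $q_i \notin V$, then $\Phi_j^{1-\mu_i}(\zeta_{j,i}) = h_j^{\pm 1}(q_i) \to \infty$. So $\zeta_i \in \Omega_{\mu_i} \setminus \Omega_{1-\mu_i}$ and $\Psi(\zeta_i) = q_i$. Since $\Psi^{-1}(Q) \subset \Omega_\nu$, this forces $\mu_i = \nu$.
\end{itemize}
Thus $\Psi(\zeta_i) = q_i = \Phi_j^\nu(\zeta_{j,i})$, and these are $m$ distinct points of $Q_\nu$.

Conversely, let $\Psi(\zeta) = q \in Q_\nu$. Then $\zeta \in \Omega_\nu$, so by (H2) the map $\Phi_j^\nu$ takes the value $q$ for large $j$. It does so at a point of $\Phi_j^{-1}(S_j)$, hence $q$ is one of the $q_i$. As $\Psi$ is injective, $\Psi^{-1}(Q_\nu) = \{\zeta_1, \dots, \zeta_m\}$. So $\Psi$ is forbidden for $(M,Q_\nu)$, a contradiction.
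\end{proof}

\section{Existence results}
\label{sec-existence}

\begin{definition}
\label{def-saturated}
An admissible discrete set $Z \subset \CC^n$ is \emph{saturated} if it has the following extension property.
\begin{enumerate}
\item[(E)] Let $(M,P)$ be an admissible pair, $V \subset M$ a compact polynomially convex set, and $\eps > 0$. Let $g \in \aut_1(\CC^n)$ satisfy $g^{-1}(Z) \cap V = P \cap V$. Then there is $g' \in \aut_1(\CC^n)$ with
\[
|g' - g| < \eps \text{ on } V, \qquad g' = g \text{ on } P \cap V, \qquad (g')^{-1}(Z) \cap M = P.
\]
\end{enumerate}
\end{definition}

A saturated set is infinite: apply (E) with $V = \emptyset$ to the pairs $(P,P)$, which are admissible for every finite set $P$.

\begin{theorem}
\label{thm-existence}
For every $m \geq 0$ there is a saturated set in $\CC^n$.
\end{theorem}

\begin{proof}
Call a point rational if its coordinates lie in $\QQ + i\QQ$. Let $\mathcal{W}$ be the countable family of all sets
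\[
\{ x \in \overline{B}_r : |p_1(x)| \leq 1, \dots, |p_l(x)| \leq 1 \},
\]
where $r \in \NN$ and the $p_i$ are polynomials with coefficients in $\QQ + i\QQ$. These sets are polynomially convex, and every compact polynomially convex set has a basis of neighborhoods in $\mathcal{W}$.

A \emph{task} is a quadruple $(r,W,A,\eps)$ consisting of $r \in \NN$, a set $W \in \mathcal{W}$ contained in $\overline{B}_r$, a finite set $A \subset \overline{B}_r \setminus W$ of rational points, and a rational number $\eps > 0$. List the tasks in a sequence in which each of them occurs infinitely often.

We construct admissible pairs $(L_k,P_k)$ with
\[
L_k \cup \overline{B}_{k+1} \subset L_{k+1}, \qquad P_{k+1} \cap L_k = P_k,
\]
starting from $(L_0,P_0) = (\{0\}, \emptyset)$. Given $(L_k,P_k)$, let $(r,W,A,\eps)$ be the next task in the list. If $W \subset L_k$ and $(\overline{B}_r, A \cup (P_k \cap W))$ is admissible, apply Proposition \ref{prop-amalgam} to $(L_k,P_k)$ and this pair, with $V = W$. Otherwise keep $(L_k,P_k)$. In both cases, enlarge the resulting pair by Lemma \ref{lem-enlarge} so that it contains $\overline{B}_{k+1}$. This gives $(L_{k+1},P_{k+1})$.

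The set $Z = \bigcup_k P_k$ satisfies $Z \cap L_k = P_k$, so it is discrete and admissible. Each task is considered at some stage at which $W \subset L_k$. Hence, whenever $(\overline{B}_r, A \cup (Z \cap W))$ is admissible, there is $h \in \aut_1(\CC^n)$ with
\begin{equation}
\label{eq-task}
\begin{gathered}
|h - \id| < \eps \text{ on } W, \qquad h = \id \text{ on } Z \cap W, \\
h^{-1}(Z) \cap \overline{B}_r = A \cup (Z \cap W).
\end{gathered}
\end{equation}

It remains to deduce (E). Replacing $M,P,V$ by their images under $g$, we may assume that $g = \id$, so that $P \cap V = Z \cap V$. By Lemma \ref{lem-enlarge} we may also assume that $V \subset \inter M$. Choose $W \in \mathcal{W}$ with
\[
V \subset \inter W, \qquad W \subset \inter M, \qquad W \cap (P \cup Z) = P \cap V.
\]
Apply Lemma \ref{lem-perturb} to the points of $P \setminus V$ one after the other, each time fixing the remaining points. This gives $\beta \in \aut_1(\CC^n)$, arbitrarily close to the identity on $M$, which fixes $P \cap V$ pointwise and sends $P \setminus V$ to rational points. We choose it so close to the identity that
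\[
|\beta - \id| < \eps/2 \text{ on } V, \qquad \beta(V) \subset W \subset \beta(M), \qquad \beta(P) \cap W = Z \cap W.
\]
By Lemma \ref{lem-enlarge}, enlarge $(\beta(M), \beta(P))$ to an admissible pair $(\overline{B}_r, P')$ with $r \in \NN$, adding only rational points. Then $P' = A \cup (Z \cap W)$, where $A = P' \setminus W$ consists of rational points. Let $h$ be given by \eqref{eq-task} for a task $(r,W,A,\eps')$ with $\eps' < \eps/2$. Then $g' = h \circ \beta$ is as required in (E).
\end{proof}

Automorphisms now come from a back-and-forth argument. The passage to the limit is the usual one for compositions of automorphisms; compare \cite{For99} and \cite[Proposition~2.4]{AU1}.

\begin{theorem}
\label{thm-homogeneous}
Let $Z, Z' \subset \CC^n$ be saturated for the same $m$, and let $\sigma \colon Z \to Z'$ be a bijection. Let $V$ be compact and polynomially convex, and let $g \in \aut_1(\CC^n)$ satisfy
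\begin{equation}
\label{eq-compatible}
g = \sigma \text{ on } Z \cap V, \qquad g(V) \cap Z' = \sigma(Z \cap V).
\end{equation}
Then for every $\eps > 0$ there is $G \in \aut_1(\CC^n)$ with $G|_Z = \sigma$ and $|G - g| < \eps$ on $V$.
\end{theorem}

\begin{proof}
Call $(g,V)$ \emph{compatible} if $V$ is compact and polynomially convex, $g \in \aut_1(\CC^n)$, and \eqref{eq-compatible} holds. We first prove the following.

\smallskip
\emph{Forward step.} If $(g,V)$ is compatible and $M \supset V$ is a closed ball, then there are compatible $(g',M)$ with $g'$ arbitrarily close to $g$ on $V$.

\smallskip
Put $P = Z \cap M$. The finite sets $g(P \setminus V)$ and $\sigma(P \setminus V)$ lie outside the polynomially convex set $g(V)$. By Lemma \ref{lem-move} there is $\alpha \in \aut_1(\CC^n)$, close to the identity on $g(V)$, such that $g^+ = \alpha \circ g$ agrees with $\sigma$ on $P$. The closed set $Z' \setminus \sigma(Z \cap V)$ has positive distance from $g(V)$, so we may assume that it also misses $g^+(V)$. Then the polynomially convex set $V^+ = V \cup P$ satisfies $(g^+)^{-1}(Z') \cap V^+ = P$. The pair $(M,P)$ is admissible because $Z$ is. Applying property (E) of $Z'$ to $(M,P)$, $V^+$ and $g^+$ gives the required $g'$.

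Condition \eqref{eq-compatible} for $(g,V)$ and $\sigma$ is equivalent to the same condition for $(g^{-1}, g(V))$ and $\sigma^{-1}$. So we also have the following.

\smallskip
\emph{Backward step.} If $(g,V)$ is compatible and $M' \supset g(V)$ is a closed ball, then there are compatible $(g', (g')^{-1}(M'))$ with $(g')^{-1}$ arbitrarily close to $g^{-1}$ on $g(V)$.

\smallskip
Put $K_0 = V$ and $K_0' = \emptyset$. For $k \geq 1$ put $K_k = V \cup \overline{B}_k$ and $K_k' = \overline{B}_k$. The forward step gives a compatible $(g_0,V_0)$ with $V \subset \inter V_0$ and $|g_0 - g| < \eps/2$ on $V$. We construct compatible $(g_k,V_k)$ with $K_k \subset \inter V_k$, $K_k' \subset \inter g_k(V_k)$, and
\[
|g_{k+1} - g_k| < 2^{-k-2}\eps \text{ on } K_k, \qquad
|g_{k+1}^{-1} - g_k^{-1}| < 2^{-k-2}\eps \text{ on } K_k'.
\]
Given $(g_k,V_k)$, apply the forward step with a ball $M$ containing $V_k \cup K_{k+1}$ in its interior, and call the result $(\tilde g, M)$. Then apply the backward step to $(\tilde g,M)$ with a ball containing $\tilde g(M) \cup K_{k+1}'$ in its interior, and call the result $(g_{k+1},V_{k+1})$. By (H3), all requirements hold if the two approximations are close enough.

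The sequences $g_k$ and $g_k^{-1}$ converge locally uniformly on $\CC^n$, and their limits are inverse to each other. So $G = \lim g_k$ lies in $\aut_1(\CC^n)$, and $|G - g| < \eps$ on $V$. Since $g_k = \sigma$ on $Z \cap \overline{B}_k$, we have $G|_Z = \sigma$.
\end{proof}

The case $V = \emptyset$ gives the following.

\begin{cor}
\label{cor-permutable}
For each $m$, the saturated set is unique up to $\aut_1(\CC^n)$, and each of its permutations extends to an element of $\aut_1(\CC^n)$.
\end{cor}

From now on $Z_m$ denotes a saturated set for the parameter $m$.

\section{Unavoidable sets}
\label{sec-unavoidable}

\begin{lemma}
\label{lem-few}
Let $P \subset Z_m$ have fewer than $m$ points, and let $x \in \CC^n \setminus Z_m$. There is an injective holomorphic map $\Theta \colon \CC^n \to \CC^n$ whose image contains $x$ and meets $Z_m$ exactly in $P$.
\end{lemma}

\begin{proof}
Let $U$ be a closed ball about $x$, of radius $2\eps$, that misses $Z_m$. Put $V_0 = U \cup P$, and let $V_1 \subset V_2 \subset \dots$ be closed balls that contain $V_0$ and exhaust $\CC^n$. All pairs $(V_k,P)$ are admissible. Starting from $g_0 = \id$, property (E) gives $g_k \in \aut_1(\CC^n)$ with
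\[
|g_k - g_{k-1}| < 2^{-k}\eps \text{ on } V_{k-1}, \qquad g_k = \id \text{ on } P, \qquad g_k^{-1}(Z_m) \cap V_k = P.
\]
The limit $\Theta$ has Jacobian $1$, so it is injective by (H1). It fixes $P$ pointwise, and $x \in \Theta(U)$ by Rouch\'e's theorem. If $\Theta(y) \in Z_m$, then by (H2) there are points $y_k \to y$ with $g_k(y_k) = \Theta(y)$. For large $k$ this means $y_k \in P$, so $y \in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) is Corollary \ref{cor-permutable}, and Lemma \ref{lem-few} gives one half of (ii).

For the other half, let $\Phi \colon \CC^n \to \CC^n$ be injective and holomorphic, and suppose that $S = \Phi^{-1}(Z_m)$ is finite with at least $m$ points. After a translation of the source we may assume that $0 \notin S$. Pick $S_0 \subset S$ with exactly $m$ points. Choose $R$ so large that $S_0 \subset B_{R/2}$ and $R^n |J\Phi(0)| \geq 1$. By Lemma \ref{lem-move} there is $\alpha \in \aut_1(\CC^n)$ that fixes $S_0 \cup \{0\}$ pointwise and moves $S \setminus S_0$ out of $\overline{B}_R$. Then $\zeta \mapsto \Phi(\alpha^{-1}(R\zeta))$ is forbidden for $(L, Z_m \cap L)$, where $L = \Phi(\alpha^{-1}(\overline{B}_R))$. This contradicts the admissibility of $Z_m$.

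For (iii), suppose that $Z_m = A(\NN \times \{0\}^{n-1})$ for an automorphism $A$. Choose $R > 2m$ with $R^n |JA(0)| \geq 1$. Let $f$ be a polynomial that vanishes at $0, 1, \dots, m$ and satisfies $|f(k)| > R$ for the integers $k$ with $m < k \leq R$. Put $s(z,w) = (z, w + f(z)\ee)$. Then $\zeta \mapsto A(s(R\zeta))$ is again a forbidden map, a contradiction.

Finally, let $\Phi \colon \BB \to \CC^n \setminus Z_0$ be injective and holomorphic. For $0 < \rho < 1$ the map $\zeta \mapsto \Phi(\rho\zeta)$ has relatively compact image and is not forbidden. So $\rho^n |J\Phi(0)| < 1$, and we let $\rho \to 1$.
\end{proof}

Injectivity is essential in Theorem \ref{thm-main}(ii). To see this we use two further results.

First, Rosay and Rudin \cite{RR} constructed a holomorphic map $F \colon \CC^n \to \CC^n$ with $JF \not\equiv 0$ whose image has finite volume.

Second, we use the following criterion from the preprint \cite{ADGWX} of An, Du, Guo, Wang and Xie. An $n$-dimensional complex manifold $Y$ is Oka if every $x \in Y$ has an open neighborhood $U$ for which there are $\tau > 0$, radii $R_k \to \infty$, and holomorphic maps
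\[
H_{i,k} \colon U \times \{|t| < R_k\} \to Y, \qquad H_{i,k}(y,0) = y, \qquad 1 \leq i \leq n,
\]
with the following property. As $k \to \infty$, they converge locally uniformly on $U \times \{|t| < \tau\}$ to maps $H_i$, and the vectors $\partial_t H_i(x,0)$ form a basis of $T_xY$.

\begin{proposition}
\label{prop-oka}
For every $m \geq 0$ the manifold $\CC^n \setminus Z_m$ is Oka.
\end{proposition}

\begin{proof}
Let $x \notin Z_m$. After scaling and translating the map $F$ above, we may assume that $F(0) = x$, $JF(0) \neq 0$ and $\vol F(\CC^n) < \vol \BB$. Then the pairs $(F(\overline{B}_{k+1}), \emptyset)$ are admissible. Let $V$ be a closed ball about $x$ that misses $Z_m$ and is so small that $F$ has an inverse branch $\lambda \colon V \to \BB$ with $\lambda(x) = 0$. By (E) there are $g_k \in \aut_1(\CC^n)$ such that $g_k \to \id$ uniformly on $V$ and $g_k(F(\overline{B}_{k+1}))$ misses $Z_m$.

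Let $U$ be a smaller concentric open ball, and let $e_1, \dots, e_n$ be the standard basis of $\CC^n$. For large $k$, the maps
\[
H_{i,k}(y,t) = g_k \big( F( \lambda(g_k^{-1}(y)) + t e_i ) \big), \qquad y \in U, \quad |t| < k,
\]
take values in $\CC^n \setminus Z_m$ and satisfy $H_{i,k}(y,0) = y$. For small $|t|$ they converge to $F(\lambda(y) + te_i)$. So the criterion applies.
\end{proof}

Oka manifolds are dominable, see \cite{ForBook}. Hence $Z_0$ is avoided by a holomorphic map $\CC^n \to \CC^n$ whose Jacobian is not identically zero, although it is avoided by no injective one.

\section{Fixed point sets}
\label{sec-fixed}

The proof of the next proposition combines Baire's theorem with transversality, as in the Kupka--Smale theorem for automorphisms \cite{Buz}.

\begin{proposition}
\label{prop-fixed}
For every $m \geq 0$ there is $G \in \aut_1(\CC^n)$ whose set of fixed points is discrete and contains $Z_m$ as a proper subset.
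\end{proposition}

\begin{proof}
Give $\aut_1(\CC^n)$ the topology of locally uniform convergence. By (H3), this topology is induced by a complete metric, obtained by comparing both the maps and their inverses. Hence the closed subgroup
\[
\mathcal{N} = \{ G \in \aut_1(\CC^n) : G = \id \text{ on } Z_m \}
\]
is a Baire space. Choose radii $r_k \to \infty$ such that the spheres $S_k = \partial B_{r_k}$ miss $Z_m$. Let $\mathcal{N}_k$ be the open set of those $G \in \mathcal{N}$ that have no fixed point on $S_k$.

We show that $\mathcal{N}_k$ is dense. Let $G \in \mathcal{N}$ and let $V \supset S_k$ be any closed ball. Take $\beta_t$ from Lemma \ref{lem-perturb} with $F = Z_m \cap V$ and $K = G(S_k)$. On a small ball $T$ about $0$ in the parameter space, the map
\[
T \times S_k \to \CC^n, \qquad (t,x) \mapsto \beta_t(G(x)) - x
\]
is a submersion. Its zero set is a real submanifold of dimension $\dim_{\mathbb{R}} T - 1$, so it projects to a null set in $T$. Thus there are arbitrarily small $t$ for which $\beta_t \circ G$ has no fixed point on $S_k$. For small $t$, the map $\beta_t \circ G$ satisfies \eqref{eq-compatible} on $V$ with $Z = Z' = Z_m$ and $\sigma = \id$. Theorem \ref{thm-homogeneous} now gives elements of $\mathcal{N}_k$ arbitrarily close to $G$ on $V$.

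Let $\mathcal{N}_*$ be the set of $G \in \mathcal{N}$ having a fixed point outside $Z_m$ at which $1$ is not an eigenvalue of the derivative. It is open by (H2). It is also non-empty: apply Theorem \ref{thm-homogeneous} with $\sigma = \id$ to a closed ball $V$ that misses $Z_m$, with center $x$, and to the map $g(y) = x + e^{2\pi i/n}(y-x)$.

By Baire's theorem there is $G \in \mathcal{N}_* \cap \bigcap_k \mathcal{N}_k$. Its fixed points in $B_{r_k}$ form a compact analytic set, which is therefore finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-implications}]
The three positive implications are due to Rosay and Rudin \cite{RR}. Note that properties (b) and (c) pass to infinite subsets. By Theorem \ref{thm-main}(ii) and Lemma \ref{lem-few}, the set $Z_1$ has two further properties.
\begin{enumerate}
\item[(1)] The image of an injective holomorphic map $\CC^n \to \CC^n$ never contains exactly one point of $Z_1$.
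\item[(2)] Every $x \notin Z_1$ lies in the image of an injective holomorphic map $\CC^n \to \CC^n \setminus Z_1$.
\end{enumerate}
Fix a point $p \in Z_1$.

\smallskip
\emph{Neither {\rm (c)} nor {\rm (d)} implies {\rm (b)}.}
The set $Z_0$ is permutable and not avoidable. By Proposition \ref{prop-fixed} it is contained in a discrete fixed point set, which is then not avoidable either.

\smallskip
\emph{Neither {\rm (b)} nor {\rm (d)} implies {\rm (c)}.}
Let $x \notin Z_1$ be arbitrary, and let $\Theta$ be as in (2), with $\Theta(y) = x$. Since $\Theta$ is not surjective, some translate $\Theta'$ of $\Theta$ omits $y$. Then $\Theta \circ \Theta'$ avoids $Z_1 \cup \{x\}$, so this set is avoidable.

Suppose that an automorphism $\varphi$ exchanges $x$ and $p$ and fixes the other points of $Z_1$. Then the image of $\varphi \circ \Theta$ meets $Z_1$ exactly in $p$, contrary to (1). So $Z_1 \cup \{x\}$ is not permutable. By Proposition \ref{prop-fixed}, some discrete fixed point set contains a set of this form, and hence is not permutable.

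\smallskip
\emph{Neither {\rm (b)} nor {\rm (c)} implies {\rm (d)}.}
The set $E = Z_1 \setminus \{p\}$ is both avoidable and permutable, since $Z_1$ is. Let $\Omega$ be the union of the images of all injective holomorphic maps $\CC^n \to \CC^n \setminus E$. By (1) we have $p \notin \Omega$, and by (2) it follows that $\Omega = \CC^n \setminus Z_1$. An automorphism that preserves $E$ also preserves $\Omega$. It therefore fixes $p$, the only point outside $E \cup \Omega$. So $E$ is not a fixed point set.

\smallskip
Finally, each of (b), (c), (d) fails to imply one of the other two, whereas (a) implies all three. Hence none of them implies (a).
\end{proof}

\section{Open Questions}
\label{sec-questions}

Theorem \ref{thm-implications} compares the four properties one against another. Its proof also shows that (b) and (c) together imply neither (d) nor (a). We have not decided whether the extra fixed points in Proposition \ref{prop-fixed} can be removed.

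\begin{question}
Is $Z_m$ the fixed point set of an automorphism? Is there a non-tame set that has all three properties {\rm (b)}, {\rm (c)} and {\rm (d)}?
\end{question}

Lemma \ref{lem-fold} relies on injectivity, and by Proposition \ref{prop-oka} the sets $Z_m$ give no obstruction to other maps.

\begin{question}
Is the complement of every permutable discrete set in $\CC^n$ an Oka manifold?
\end{question}

Our obstruction to tameness is measured with an invariant volume form, and the gluing uses shears of $\CC^n$.

\begin{question}
Does every Stein manifold with the density property contain a permutable discrete set that is not tame in the sense of \cite{AU1}?
\end{question}

\end{document}
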